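\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ksep}{K^{\mathrm{sep}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Averaging recovers Weil representations from Euler factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
T. and V. Dokchitser proved that the Euler factors of a Frobenius-semisimple
Weil representation, taken over the finite separable extensions of the local
base field, characterise it up to isomorphism. We give a short proof from
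first principles. It rests on a single averaging operator, which replaces
the sum over a finite group and involves only Frobenius elements of finite
extensions.
\end{abstract}

\maketitle

\section{Introduction}
\label{sintro}

The Euler factor of a representation over a local field $K$ sees only the
part on which inertia acts trivially, and one may ask how much of the rest
becomes visible when $K$ is enlarged. T. and V. Dokchitser
\cite[Thm.~1]{DD1} showed that all of it does. The purpose of this note is
to give a simpler proof of their result:

\begin{theorem}
\label{main}
Let $\rho$ and $\rho'$ be Frobenius-semisimple Weil representations
over~$K$. If their local polynomials satisfy
$$
  P(\rho/F,T)=P(\rho'/F,T)
$$
for every finite separable extension $F/K$, then $\rho\cong\rho'$.
\end{theorem}

\noindent
The proof uses only linear algebra, Schur's lemma and the Galois
correspondence.

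For a finite group, complete reducibility and the formula for multiplicities
both come from one projection onto the invariants, the average over the
group. For the Weil group we obtain such a projection by averaging over
inertia and then applying a polynomial in Frobenius. The point is that this
polynomial may be taken to have \emph{no constant term}. Every group element
that occurs is then a Frobenius element of some finite extension, and its
trace can be read off from a local polynomial.

The original proof \cite[\S2]{DD1} treats in turn cyclic representations,
Artin representations, their unramified twists and the general case. It
needs auxiliary cyclic extensions, a decomposition of $\rho$ into twists of
Artin representations, and a sorting of Frobenius eigenvalues modulo roots
of unity. A second proof \cite[Cor.~3]{DD2} shows that Frobenius traces
suffice. It goes through an explicit character formula, which rests on the
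same decomposition, on Clifford theory for finite groups, and on recovering
eigenvalues from power sums; this method is developed into an algorithm for
curves in \cite{BBWZ}. In \cite[Rem.~9]{DD2} the statement about traces is
credited to Saito \cite[Lemma~1(1)]{Sai}, whose argument is completed there
by comparing two representations, as we do here. One can also finish from
Frobenius traces by extending the character to the whole Weil group with a
linear recurrence, and then quoting the semisimplicity criterion
\cite[28.7]{BH} and the Brauer--Nesbitt theorem for infinite groups.

The averaging operator makes all of these reductions and quoted results
unnecessary, and its use is the contribution of this note. The two ideas
that it connects are classical. Realising a given automorphism as a
Frobenius element goes back to Chebotarev (see \cite[Rem.~9]{DD2}), and
Lemma~\ref{frob} is the form of this device used by Neukirch
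\cite[IV.4.5]{Neu}. Step~3 below is the usual argument for finite groups,
as in \cite[\S1.2, \S2.2]{FH}. We prove both in full.

We prove Theorem~\ref{main} in \S\ref{smain}. In \S\ref{sfinite}, which is
not needed for the proof, we extract an explicit finite list of extensions
that suffice, and show by an example that the bound on their residue degrees
is sharp.

\subsection{Notation}

Our conventions agree with those of \cite{DD1}.

\medskip
\noindent
\begin{tabular}{ll}
$K$ & non-archimedean local field, of any characteristic.\\
$q$ & size of the residue field of $K$.\\
$G_K$, $I_K$ & $\Gal(\Ksep/K)$ and its inertia subgroup.\\
$\Frob_K$ & an element of $G_K$ inducing $x\mapsto x^q$ on the residue field of $\Ksep$.\\
$\Phi$ & $\Frob_K^{-1}$, a fixed geometric Frobenius element.\\
$\deg$ & the homomorphism $G_K\to G_K/I_K\cong\hat\Z$ with $\deg\Phi=1$.\\
$W_K$ & the Weil group $\deg^{-1}(\Z)$, generated by $I_K$ and $\Phi$.
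\end{tabular}
\medskip

A \emph{Weil representation} over $K$ is a finite-dimensional complex
representation $\rho$ of $W_K$ that is trivial on an open subgroup of $I_K$.
We call it \emph{Frobenius-semisimple} when Frobenius elements act
diagonalisably. Its \emph{local polynomial} over a finite separable
extension $F/K$ is
$$
  P(\rho/F,T)=\det\bigl(1-\Frob_F^{-1}T\bigm|\rho^{I_F}\bigr).
$$
We use the same letter for a representation and its underlying space.
Without a subscript, $\Hom$ and $\End$ denote spaces of linear maps, with
the action $g\cdot A=gAg^{-1}$.

\section{Local polynomials determine multiplicities}
\label{smain}

\begin{proof}[Proof of Theorem \ref{main}]
Put $V=\rho\oplus\rho'$. Choose an open subgroup $N$ of $I_K$ that is normal
in $W_K$ and acts trivially on $V$, for instance the kernel of $I_K$ on~$V$.
Write $G=W_K/N$ and $I=I_K/N$, a finite normal subgroup of~$G$.

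\smallskip
{\bf Step 1: Traces}.
Let $g\in W_K$ have positive degree, and let $F$ be the fixed field of $g$
and $N$. By Lemma~\ref{frob}, $F/K$ is finite, $I_F=N$, and $g$ is a
geometric Frobenius element for $F$. Hence
$$
  P(\rho/F,T)=\det(1-gT\mid\rho)=1-\Tr\rho(g)\,T+\cdots,
$$
and likewise for $\rho'$. Therefore
\begin{equation}
\label{traces}
  \Tr\rho(g)=\Tr\rho'(g)\qquad\text{whenever }\deg g>0.
\end{equation}

{\bf Step 2: Averaging}.
As $\Phi$ is diagonalisable on $V$, it is so on $\End V$. Choose a
polynomial $Q$ with $Q(1)=1$ that vanishes at $0$ and at every eigenvalue
$\ne1$ of $\Phi$ on $\End V$, and set
$$
  e\;=\;Q(\Phi)\,\frac1{|I|}\sum_{h\in I}h\;=\;\sum_g c_g\,g\;\in\;\C[G].
$$
The average over $I$ projects $\End V$ onto its $I$-invariants. These are
stable under $\Phi$, and $Q(\Phi)$ projects them onto their
$\Phi$-invariants. So $e$ projects $\End V$ onto $\End_G V$. Moreover,
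$\sum c_g=1$ because $Q(1)=1$, and only elements $g$ of positive degree
occur because $Q(0)=0$.

\smallskip
{\bf Step 3: Multiplicities}.
Let $\sigma\subset V$ be a subrepresentation, and $\pi$ a linear projection
of $V$ onto $\sigma$. Since $\sum c_g=1$, the $G$-equivariant map
$e\cdot\pi=\sum c_g\,g\pi g^{-1}$ is again a projection onto $\sigma$, and
its kernel is a $G$-stable complement. Thus $V$, and with it $\rho$ and
$\rho'$, is a direct sum of irreducibles.

Extension by zero on this complement makes $\Hom(\sigma,\rho)$ a
subrepresentation of $\End V$, which $e$ projects onto
$\Hom_G(\sigma,\rho)$. The trace of a projection is its rank, so
$$
  \dim\Hom_G(\sigma,\rho)=\sum_g c_g\,\Tr\sigma(g^{-1})\,\Tr\rho(g).
$$
The same formula holds for $\rho'$, and by \eqref{traces} the two right-hand
sides agree. By Schur's lemma, every irreducible $\sigma\subset V$ has the
same multiplicity in $\rho$ as in $\rho'$. Hence $\rho\cong\rho'$.
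\end{proof}

\begin{lemma}
\label{frob}
Let $N$ be an open subgroup of $I_K$ that is normal in $W_K$, and let
$g\in W_K$ have degree $d>0$. Then the fixed field $F\subset\Ksep$ of $g$
and $N$ is finite over $K$, with residue degree $d$ and $I_F=N$, and $g$ is
a geometric Frobenius element for~$F$.
\end{lemma}

\begin{proof}
As $N$ is compact and normalised by $g$, the closed subgroup that they
generate is $G_F=\{g^ah: a\in\hat\Z,\ h\in N\}$. The degree of $g^ah$ is
$da$, which vanishes only for $a=0$ since $\hat\Z$ is torsion-free. So
$G_F\cap I_K=N$ and $\deg G_F=d\hat\Z$. Thus $F/K$ has degree $d\,[I_K:N]$
and residue degree~$d$. Finally, $g^{-1}\in G_F$ induces $x\mapsto x^{q^d}$
on the residue field of $\Ksep$.
\end{proof}

\begin{remark}
Only the linear terms of the local polynomials were used, and only over
fields where $\rho$ and $\rho'$ are both unramified. So the proof also gives
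the refinement to Frobenius traces in \cite[Cor.~3]{DD2}. Taking $Q$ to
vanish to order $m$ at $0$ shows in addition that, for any given $m$, the
extensions of residue degree less than $m$ may be left out.
\end{remark}

\section{A finite list of fields}
\label{sfinite}

Like the proofs in \cite{DD1,DD2}, this one identifies finitely many
extensions that suffice. For $N$ and $g$ as in Lemma~\ref{frob}, write $F_g$
for their fixed field. It depends only on the coset $gN$.

\begin{corollary}
\label{finite}
Let $\rho$ and $\rho'$ be Frobenius-semisimple Weil representations of
dimension $n\ge1$ that are trivial on $N$. If
$P(\rho/F_g,T)=P(\rho'/F_g,T)$ whenever $1\le\deg g\le n$, then
$\rho\cong\rho'$. This involves at most $n\,[I_K:N]$ fields, all of residue
degree at most~$n$.
\end{corollary}

\begin{proof}
Step 1 with $g=\Phi$ shows that $\Phi$ has the same characteristic
polynomial on $\rho$ and on $\rho'$. By the Cayley--Hamilton theorem, for
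each $h\in I_K$ the sequence
$$
  a_d=\Tr\rho(\Phi^dh)-\Tr\rho'(\Phi^dh)
$$
satisfies a monic linear recurrence of order $n$. By Step 1 again,
$a_1=\dots=a_n=0$, so $a_d=0$ for all $d>0$. This is \eqref{traces}, and
Steps 2 and 3 apply.
\end{proof}

Both $n$ and a suitable $N$ can be found from the local polynomials
themselves: $n$ is the largest degree of any $P(\rho/F,T)$, and one may take
$N=I_F$ for any finite Galois extension $F/K$ where this degree is attained.

The bound on the residue degree cannot be lowered for any $n$. The following
example is modelled on the one with Galois group $C_7\rtimes C_3$
in~\cite{DD2}.

\begin{example}
Let $n\ge2$. By Dirichlet's theorem there is a prime $l>n+1$ with
$l\equiv1\bmod n$, and a prime $p$ of order $n$ modulo $l$. The group
$$
  \Gal\bigl(\Q_p(\mu_l,\sqrt[l]{p})/\Q_p\bigr)\cong C_l\rtimes C_n
$$
consists of the affine maps $x\mapsto p^jx+b$ of $\F_l$, and its inertia
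subgroup is the group $C_l$ of translations. The non-trivial characters of
$C_l$ fall into $(l-1)/n\ge2$ orbits under $C_n$. Inducing characters from
two different orbits gives non-isomorphic representations $\rho,\rho'$ of
dimension $n$. Both restrict to the regular representation of~$C_n$.

Let $F/\Q_p$ be any finite extension of residue degree less than $n$. If
$I_F$ maps onto $C_l$, both local polynomials over $F$ equal $1$. Otherwise
$I_F$ has trivial image. The image of $\Frob_F$ is not a translation, so it
fixes a point of $\F_l$ and is conjugate to an element of $C_n$, where
$\rho$ and $\rho'$ agree. In both cases $P(\rho/F,T)=P(\rho'/F,T)$.
\end{example}

\end{document}
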